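\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{ass*}{Assumption}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\g{\overline g}
\def\p{\partial}
\def\Imm{\on{Imm}}
\def\Diff{\on{Diff}}
\def\vol{\on{vol}}
\def\Vol{\on{Vol}}
\def\Tr{\on{Tr}}
\def\Fl{\on{Fl}}
\def\dist{\on{dist}}
\def\Adj{\on{Adj}^{\bot}}

\begin{document}
\title{Short proofs for Sobolev metrics on shape space of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harms's thesis contains two main theorems about Sobolev metrics on immersions
of a closed manifold into a Riemannian manifold: the geodesic equation is well
posed, and geodesic distance separates embedded shapes. Both are given short
proofs here. Well-posedness in all Sobolev orders follows from one ordinary
differential equation and one lemma on equivariant maps, which is proven
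without estimates. The same lemma yields the elliptic theory needed for the
operator $1+A\Delta^p$. Separation of shapes follows from the Cauchy--Schwarz
inequality for a weighted volume, without any use of the area swept out.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sobolev metrics in shape analysis}

A shape is an immersion $f:M\to(N,\g)$ taken up to reparametrization. Shapes
can be compared by means of a Riemannian metric
\[
G^P_f(h,k)=\int_M\g(P_fh,k)\vol(f^*\g),
\]
where $P_f$ is an operator such as $1+A\Delta^p$. A useful metric should have
geodesics, and its distance should tell shapes apart. These two properties are
the main theorems of Harms's thesis \cite[sections 5.6 and 6.6]{H}; see also
\cite{BHM11}.

\subsection{Related work}

\begin{itemize}
\item \emph{Well-posedness.} The proof in \cite{H} extends that for plane
curves in \cite{MM07}. It differentiates the equation in space, isolates the
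highest derivatives using a structural assumption on $P$, and continues the
solution one Sobolev order at a time. The later proof by Bauer, Harms and
Michor \cite{BHM20} is shorter. It builds a smooth spray from connectors on
Sobolev bundles and then follows Ebin and Marsden \cite{EM}, who discovered
that reparametrization invariance prevents loss of regularity. Bruveris
\cite{Br} showed that equivariant smooth maps preserve Sobolev regularity, so
that one Sobolev order suffices, and applied this to the exponential map and
its inverse. His proof is an induction on estimates for all derivatives of
the map.
\item \emph{The operator $1+A\Delta^p$.} Its invertibility over non-smooth
immersions was a gap in the original treatment. This was closed by M\"uller
\cite{Mu} with elliptic estimates and index theory, and in \cite{BHM20} with
functional calculus.
\item \emph{Geodesic distance.} The argument in \cite{H} is that of Michor and
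Mumford \cite{MM06,MM05,MM07}; it is also the one presented in the survey
\cite{BBM}. It has three parts: $\sqrt{\Vol}$ is Lipschitz, a short path sweeps
out little area, and the area swept out between two distinct embedded shapes is
bounded below. The third part is used in \cite{H} without proof.
\end{itemize}

\subsection{Contributions of this work}

\begin{itemize}
\item For geodesic distance the method is changed. The volume is weighted by a
test function on $N$. Michor and Mumford's Lipschitz estimate survives this
and then separates shapes by itself, so the second and third parts of their
argument disappear. Testing a surface measure against functions is the idea
behind varifolds \cite{CT}. Related localizations are the estimates for plane
curves in \cite[3.5]{MM06} and the link between square root normal fields and
unbalanced transport in \cite{HBK}.
\item For well-posedness the strategy is that of Ebin and Marsden, and
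lemma~\ref{so:re} is a version of the smooth case of Bruveris's theorem. The
simplification lies in the proofs. The lemma is read off from a single
identity, without estimates. The equation is solved in its momentum form
inside a Hilbert space, without connectors on Sobolev bundles. Neither a
continuation argument nor a regularity theorem from the literature is used.
\item The lemma also proves that $1+A\Delta^p$ is invertible, starting from
Lax--Milgram. This replaces the index theory and the functional calculus.
\end{itemize}

\subsection{Content of this work}

Section~\ref{no} fixes the notation. The two theorems are proven in
sections~\ref{so} and~\ref{ge}, independently of each other.
Section~\ref{la} is needed for neither; it checks the assumption of
section~\ref{so} for $1+A\Delta^p$. No result of \cite{H} is used.

\section{Differential geometry of surfaces and notation}\label{no}

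\subsection{Basic assumptions and conventions}

Throughout, $M$ is a connected closed manifold of dimension $m\ge1$, and
$(N,\g)$ is any Riemannian manifold. An immersion $f\in\Imm=\Imm(M,N)$ induces
the metric $g=f^*\g$, the density $\vol(g)$, the covariant derivative
$\nabla$, the second fundamental form $S=\nabla Tf$ and the Laplacian
$\Delta=\nabla^*\nabla$. Tangent vectors to $\Imm$ are vector fields $h$ along
$f$, and $h^\bot$ is the part normal to $f$. The foot point projection is
$\pi$. The operators $P_f$ depend smoothly on $f$, are symmetric and positive
for $\int_M\g(\cdot,\cdot)\vol(g)$, and are \emph{invariant}:
\[
P_{f\circ\varphi}(h\circ\varphi)=(P_fh)\circ\varphi
\qquad\text{for }\varphi\in\Diff(M).
\]

\subsection{Variation of the volume density}

Along a path with $f_t=h$ one has $\p_tg=2\on{Sym}\g(\nabla h,Tf)$, because
$\nabla$ is torsion-free, and $\p_t\vol(g)=\frac12\Tr^g(\p_tg)\vol(g)$. Since
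$|Tf|^2=m$, this gives
\begin{equation}\label{vol}
D_{(f,h)}\vol(g)=\delta_f(h)\vol(g),\quad
\delta_f(h):=\Tr^g\g(\nabla h,Tf),\quad
|\delta_f(h)|\le\sqrt m\,|\nabla h|.
\end{equation}
If $h$ is normal, differentiating $\g(h,Tf)=0$ gives
$\delta_f(h)=-\g(h,\Tr^gS)$.

\subsection{Sobolev spaces}

Fix vector fields $X_1,\dots,X_n$ spanning every tangent space of $M$, and let
$\Fl^i_\tau$ be their flows. The following standard facts about $H^s=H^s(M)$
are used; see \cite{Pa,IKT} and \cite[section 2]{BHM20}.
\begin{enumerate}
\item[(S1)] Let $s>m/2$. Multiplication $H^s\times H^j\to H^j$ is bounded for
$|j|\le s$. Composition from the left with a smooth function, which may also
depend on $x\in M$, is smooth on $H^s$. Hence nonlinear differential operators
of order $j$ are smooth from $H^{s+j}$ to $H^s$. For a submanifold
$Q\subset\R^d$, the set $H^s(M,Q)$ is a submanifold of $H^s(M,\R^d)$. Its
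tangent bundle is $H^s(M,TQ)$, and smooth maps are dense in it.
\item[(S2)] For every $s$, one has $v\in H^{s+1}$ if and only if
$v,X_1v,\dots,X_nv\in H^s$, with equivalence of norms. Smooth diffeomorphisms
act boundedly on $H^s$, and $\tau\mapsto v\circ\Fl^i_\tau$ is continuous in
$H^s$ for $v\in H^s$.
\end{enumerate}

Embed $N$ in some $\R^d$, not necessarily isometrically, and let $\Pi(y)$ be
the Euclidean projection onto $T_yN$. There is a smooth field of bilinear maps
$\Gamma_y:T_yN\times T_yN\to\R^d$ such that every curve $(f,u)$ in $TN$
satisfies
\[
u_t=\nabla_{\p_t}u+\Gamma_f(f_t,u).
\]
For $r>m/2+1$ the immersions form an open set $\Imm^r\subset H^r(M,N)$. For
$m/2<k\le r$ the vector fields of class $H^k$ along them form the bundle
\[
\mathcal H^k=\{(f,u)\in\Imm^r\times H^k(M,\R^d):\Pi(f)u=u\}.
\]
It is smooth, being the image of a smooth field of projections.
Differentiating its defining equation shows that a vector in $H^r\times H^k$
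is tangent to $\mathcal H^k$ exactly when it is tangent to $TN\subset\R^{2d}$
at each point of $M$.

\section{Sobolev-type metrics}\label{so}

\subsection{Assumptions on $P$}\label{so:as}

Put $(\nabla_wP)h=\nabla_w(Ph)-P\nabla_wh$. The normal part of the adjoint of
$\nabla P$, evaluated at $(h,h)$, is the normal field $\Adj_f(h)$ with
\[
\int_M\g\big((\nabla_wP)h,h\big)\vol(g)=\int_M\g\big(w,\Adj_f(h)\big)\vol(g)
\qquad\text{for all normal }w.
\]

\begin{ass*}
For some $p\ge1$ and one $k>m/2$, with $r=k+2p$, the following hold.
\begin{enumerate}
\item[(a)] $P$ extends to a smooth vector bundle isomorphism
$T\Imm^r\to\mathcal H^k$.
\item[(b)] $\Adj$ exists and extends to a smooth map $T\Imm^r\to\mathcal H^k$.
\end{enumerate}
\end{ass*}

These are the third and fourth assumptions of \cite[section 5.6]{H}, at a
single Sobolev order. Ellipticity and the fifth, structural, assumption made
there are not needed. By its definition $\Adj_f(h)$ is invariant and quadratic
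in $h$. These properties, and the invariance of $P$, pass to the extensions by
density.

\subsection{Geodesic equation on immersions}

Write $u=P_fh$. When $(f,h)$ depends on a parameter $s$, with $f_s=w$, the
symmetry of $P$ and \eqref{vol} give
\begin{equation}\label{var}
\begin{aligned}
\tfrac12\p_sG^P_f(h,h)&=\int_M\g(u,\nabla_{\p_s}h)\vol(g)+R(w),\\
R(w)&:=\tfrac12\int_M\Big(\g\big((\nabla_wP)h,h\big)
+\g(u,h)\delta_f(w)\Big)\vol(g).
\end{aligned}
\end{equation}
For normal $w$ one has
$R(w)=\frac12\int_M\g\big(w,\Adj_f(h)-\g(u,h)\Tr^gS\big)\vol(g)$. Composing
$(f,h)$ with the flow of a vector field $X$ leaves $G^P_f(h,h)$ constant, so
$R(Tf.X)=-\int_M\g(u,\nabla_Xh)\vol(g)$. Now take $h=f_t$, use
$\nabla_{\p_s}f_t=\nabla_{\p_t}w$, and integrate by parts in $t$. The critical
paths of the energy are seen to be the solutions of
\begin{equation}\label{geo}
\left\{\begin{aligned}
f_t&=h:=P_f^{-1}u,\\
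\nabla_{\p_t}u&=\tfrac12\Adj_f(h)-\tfrac12\g(u,h)\Tr^gS
-Tf.\g(u,\nabla h)^\sharp-\delta_f(h)\,u.
\end{aligned}\right.
\end{equation}
This is the geodesic equation of \cite[sections 5.4 and 5.5]{H}.

\subsection{Regularity of natural maps}\label{so:re}

Let $E$ and $E'$ be finite products of spaces $H^s(M,\R)$, whose orders may
differ from factor to factor. Factors $H^s(M,Q)$ with $s>m/2$ are also allowed.
Let $E_l$ be the product with every order raised by $l$. A map $F$ from an open
set $O\subset E$ to $E'$ is called \emph{natural} if, for each $v\in O$ and
each $i$,
\[
F(v\circ\Fl^i_\tau)=F(v)\circ\Fl^i_\tau\qquad\text{for all small }|\tau|.
\]

\begin{lem*}
A smooth natural map $F:O\to E'$ restricts to a smooth map
$O\cap E_l\to E'_l$ for every $l\in\{0,1,\dots,\infty\}$.
\end{lem*}

\begin{proof}
Embed the manifolds $Q$ in Euclidean spaces and precompose $F$ with the
pointwise retractions of tubular neighborhoods. By (S1) this reduces the claim
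to vector spaces $E,E'$.

Let $v\in O\cap E_1$. The curve
$v\circ\Fl^i_\tau=v+\int_0^\tau(X_iv)\circ\Fl^i_\sigma\,d\sigma$ is
differentiable in $E$. Differentiating the naturality relation at $\tau=0$
gives $X_i(F(v))=dF(v).X_iv$ as distributions. So for
$Jz=(z,X_1z,\dots,X_nz)$ one has
\[
J\big(F(v)\big)=\big(F(v),\,dF(v).X_1v,\,\dots,\,dF(v).X_nv\big).
\]
The right-hand side is a smooth function of $v\in O\cap E_1$ with values in
$(E')^{n+1}$. By (S2), $F(v)$ lies in $E'_1$, and $J$ is an isomorphism of
$E'_1$ onto a closed subspace of $(E')^{n+1}$. Thus $F:O\cap E_1\to E'_1$ is
smooth. It is again natural, and induction gives every finite $l$. The case
$l=\infty$ follows because $C^\infty$ is the projective limit of the spaces
$H^s$.
\end{proof}

\subsection{Well-posedness of the geodesic equation}\label{so:we}

\begin{thm*}
Let assumption~\ref{so:as} hold. There are open neighborhoods
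$\mathcal U\subset\mathcal D$ of the zero section in $T\Imm^r$ and an open
neighborhood $\mathcal V$ of the diagonal in $\Imm^r\times\Imm^r$ such that the
following hold for all $l\in\{0,1,\dots,\infty\}$, where $\Imm^\infty=\Imm$.
\begin{enumerate}
\item For each initial velocity $h\in T\Imm^{r+l}$, equation \eqref{geo} has a
unique maximal solution in $\Imm^{r+l}$. It depends smoothly on $(t,h)$. Its
interval of existence is $\{t:th\in\mathcal D\}$, whatever $l$ is.
\item The exponential map $\exp:\mathcal D\cap T\Imm^{r+l}\to\Imm^{r+l}$ is
smooth.
\item $(\pi,\exp)$ is a diffeomorphism from $\mathcal U\cap T\Imm^{r+l}$ onto
$\mathcal V\cap(\Imm^{r+l}\times\Imm^{r+l})$.
\end{enumerate}
\end{thm*}

The theorem in \cite{H} lists its assumptions for $k>m/2+1$, and the smallest
such $k$ may be taken here. Its last part speaks of $H^{k_0}$-open
neighborhoods, where $k_0$ is the least integer above $m/2+2p$. The proof there
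works with the spray on $\Imm^{k_0}$, that is, it uses the assumptions also for
$k=k_0-2p$. This is the case $r=k_0$ of the theorem above.

\begin{proof}
\emph{The case $l=0$.} Substitute $\nabla_{\p_t}u=u_t-\Gamma_f(h,u)$ in
\eqref{geo}. By (a), $h\in H^r$ depends smoothly on $(f,u)\in\mathcal H^k$, and
by (b) so does $\Adj_f(h)\in H^k$. The rest of $u_t$ is a smooth pointwise
function of $u$, the 1-jet of $h$ and the 2-jet of $f$. All of these are of
class $H^k$, since $r-2\ge k$. By (S1), $(f_t,u_t)$ is therefore a smooth
function of $(f,u)$ with values in $H^r\times H^k$. It is pointwise tangent to
$TN$, so it is a smooth vector field on $\mathcal H^k$. Picard--Lindel\"of
gives unique maximal solutions and a smooth flow.

Let $\mathcal D$ be the open set of initial velocities $h$ whose solution
exists on $[0,1]$, and put $\exp(h)=f(1)$. The expression for $u_t$ is
quadratic in $u$, so $f(ct)$ is a solution whenever $f(t)$ is. Hence the
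maximal solution is
\begin{equation}\label{ray}
f(t)=\exp(th),\qquad\text{defined exactly when }th\in\mathcal D.
\end{equation}
In particular $\exp(0_f)=f$, and the fiber derivative of $\exp$ at $0_f$ is the
identity. By the inverse function theorem, each $0_f$ has a neighborhood
$\{h:\pi(h)\in O,\ \|h\|_{H^r}<\varepsilon\}$ which $\Psi=(\pi,\exp)$ maps
diffeomorphically onto an open set. Let $\mathcal U$ be the union of these
neighborhoods. Given two vectors in $\mathcal U$ with the same foot point, a
neighborhood containing the longer one contains both. So $\Psi$ is injective on
$\mathcal U$, and is a diffeomorphism onto $\mathcal V=\Psi(\mathcal U)$.

\emph{The case $l>0$.} Composition with $\varphi\in\Diff(M)$ takes solutions of
\eqref{geo} to solutions. By uniqueness,
$\exp(h\circ\varphi)=\exp(h)\circ\varphi$, so $\exp$ and $\Psi$ are natural.
The inverse $\Psi^{-1}:\mathcal V\to\mathcal U$ is natural too, since
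$h\in\mathcal U$ implies $h\circ\Fl^i_\tau\in\mathcal U$ for small $|\tau|$.
Lemma~\ref{so:re}, applied to $\exp$ and to $\Psi^{-1}$, gives (2) and (3). By
(2), the solution \eqref{ray} is smooth in $(t,h)$ with values in $\Imm^{r+l}$
on its whole interval of existence. It is unique and maximal there, because a
solution in $\Imm^{r+l}$ is also one in $\Imm^r$. This proves (1).
\end{proof}

\section{Geodesic distance on shape space}\label{ge}

Assumption~\ref{so:as} is not used in this section.

\subsection{Geodesic distance}

Let $B_i=\Imm/\Diff(M)$, and let $B_e\subset B_i$ consist of the classes of
embeddings. A path $f:[0,1]\to\Imm$ projects to a path in $B_i$ of length
\[
\int_0^1\inf_{X\in\mathfrak X(M)}\|f_t+Tf.X\|_{G^P}\,dt ,
\]
the infimum being the norm of the horizontal part of $f_t$. The distance
$\dist(F_0,F_1)$ is the infimum of these lengths over all paths from $F_0$ to
$F_1$. Admitting only paths of embeddings can only increase it.

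\begin{ass*}
There is a constant $C>0$ such that for all $h\in T\Imm$
\[
\|h\|_{G^P}\ge C\|h\|_{H^1},\qquad\text{where}\quad
\|h\|_{H^1}^2=\int_M\big(|h|^2+|\nabla h|^2\big)\vol(g).
\]
\end{ass*}

\subsection{Lipschitz continuity of weighted volumes}\label{ge:li}

For $\psi\in C^\infty(N)$ define
\[
\Vol_\psi(f)=\int_M\psi(f)^2\vol(g).
\]
This is invariant under $\Diff(M)$, so it is a function on $B_i$.

\begin{lem*}
If $|\psi|\le a$ and $|d\psi|\le b$, then with $K=\sqrt{b^2+ma^2/4}$ one has
\[
\Big|\sqrt{\Vol_\psi(F_1)}-\sqrt{\Vol_\psi(F_0)}\Big|
\le\frac KC\dist(F_0,F_1)\qquad\text{for all }F_0,F_1\in B_i.
\]
\end{lem*}

\begin{proof}
By \eqref{vol} and the Cauchy--Schwarz inequality,
\begin{align*}
|D_{(f,h)}\Vol_\psi|
&=\Big|\int_M\psi(f)\big(2\,d\psi(h)+\psi(f)\delta_f(h)\big)\vol(g)\Big|\\
&\le\int_M|\psi(f)|\big(2b|h|+a\sqrt m\,|\nabla h|\big)\vol(g)
\le2K\sqrt{\Vol_\psi(f)}\,\|h\|_{H^1}.
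\end{align*}
By invariance, the left-hand side does not change when $Tf.X$ is added to $h$.
So along any path, and for any $\varepsilon>0$,
\[
\Big|\p_t\sqrt{\Vol_\psi(f)+\varepsilon}\Big|
\le\frac KC\inf_X\|f_t+Tf.X\|_{G^P}.
\]
Integrate in $t$, let $\varepsilon\to0$, and take the infimum over paths.
\end{proof}

\subsection{Non-vanishing geodesic distance}

\begin{thm*}
If $\|h\|_{G^P}\ge C\|h\|_{H^1}$ on $T\Imm$ for some $C>0$, then geodesic
distance separates the points of $B_e$. More generally, $\dist(F_0,F_1)>0$ for
all $F_0\in B_e$ and all $F_1\in B_i$ different from $F_0$.
\end{thm*}

The first assertion is the theorem of \cite[section 6.6]{H}.

\begin{proof}
Let $f_0,f_1$ represent $F_0,F_1$. By lemma~\ref{ge:li} it suffices to find a
bounded $\psi$ with bounded differential and
$\Vol_\psi(f_0)\ne\Vol_\psi(f_1)$.

If some point of $f_1(M)$ is not in $f_0(M)$, let $\psi$ be a bump function at
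that point which vanishes on $f_0(M)$. Then $\Vol_\psi(f_0)=0<\Vol_\psi(f_1)$.

Otherwise $f_1=f_0\circ\varphi$ for a local diffeomorphism $\varphi:M\to M$,
which is a covering because $M$ is closed and connected. Since $F_1\ne F_0$, it
has at least two sheets. Then $\psi=1$ gives
$\Vol_\psi(f_1)\ge2\Vol_\psi(f_0)>0$.
\end{proof}

\section{Sobolev metrics induced by the Laplace operator}\label{la}

Let $P=1+A\Delta^p$ with $A>0$ and an integer $p\ge1$. It will be shown that
assumption~\ref{so:as} holds for every integer $k>m/2$. For this operator,
theorem~\ref{so:we} thus holds unconditionally, with $r=k_0$.

\subsection{Invertibility of $P$}

\begin{lem*}
$P$ satisfies condition \textup{(a)}.
\end{lem*}

The proof is the classical method of difference quotients, with
lemma~\ref{so:re} doing the work.

\begin{proof}
Give $\ker\Pi$ any fiber metric and metric connection. Taking the direct sum
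with $TN$ yields a metric connection on $N\times\R^d$. Then $\Delta_f$ acts on
all $\mathbb C^d$-valued functions on $M$ and commutes with $\Pi(f)$. In
coordinates, with $\mu=\sqrt{\det g}$,
\[
\Delta_f=-\mu^{-1}(\p_\alpha+\omega_\alpha)\,\mu g^{\alpha\beta}\,
(\p_\beta+\omega_\beta),
\]
where $\mu$, $g^{\alpha\beta}$ and the matrices $\omega_\alpha$ are smooth
functions of the 1-jet of $f$. Let $s\in\{r-1,r\}$, so that $s-1>m/2$. By (S1),
$f\mapsto\Delta_f$ is smooth from $\Imm^s$ to $L(H^j,H^{j-2})$ for all integers
$1\le j\le s$.

Fix $f\in\Imm^r$ and $\lambda\in\mathbb C\setminus[0,\infty)$. The claim is that
$\Delta_f-\lambda:H^j\to H^{j-2}$ is bijective for $1\le j\le r$. For $j=1$ this
is the Lax--Milgram theorem, since for some $c>0$
\[
\Big|\int_M\big(|\nabla h|^2-\lambda|h|^2\big)\vol(g)\Big|
\ge c\int_M\big(|\nabla h|^2+|h|^2\big)\vol(g).
\]
Suppose the claim holds for some $j\le r-1$. Invertibility is an open
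condition, so it persists on a neighborhood $O$ of $f$ in $\Imm^{r-1}$. The map
\[
O\times H^{j-2}\to H^j,\qquad
(\tilde f,u)\mapsto(\Delta_{\tilde f}-\lambda)^{-1}u
\]
is smooth and natural. By lemma~\ref{so:re} it sends
$(f,u)\in H^r\times H^{j-1}$ into $H^{j+1}$. This gives surjectivity for $j+1$,
and injectivity is inherited from $j$.

Finally $P_f=A\prod_\lambda(\Delta_f-\lambda)$, where $\lambda$ runs through the
roots of $\lambda^p=-1/A$, none of which lies in $[0,\infty)$. So
$P_f:H^r\to H^k$ is invertible and smooth in $f$. It is real and commutes with
$\Pi(f)$, hence restricts to an isomorphism $T\Imm^r\to\mathcal H^k$.
\end{proof}

\subsection{Adjoint of $\nabla P$}

\begin{lem*}
$P$ satisfies condition \textup{(b)}.
\end{lem*}

\begin{proof}
One has $G^P_f(h,h)=\int_M(|h|^2+A|Lh|^2)\vol(g)$, where $L=\Delta^{p/2}$ for
even $p$ and $L=\nabla\Delta^{(p-1)/2}$ for odd $p$. The integrand is a smooth
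function of the $p$-jet of $(f,h)$. Vary $f$ in a direction $w$ and keep $h$
parallel, so that $\p_s(f,h)=(w,\Gamma_f(w,h))$. Integrating by parts at most
$p$ times gives
\[
\p_sG^P_f(h,h)=\int_M\g\big(w,Z(f,h)\big)\vol(g),
\]
where $Z$ is a nonlinear differential operator of order at most $2p$. For
normal $w$, comparison with \eqref{var} shows that the adjoint exists and equals
\[
\Adj_f(h)=Z(f,h)^\bot+\g(P_fh,h)\Tr^gS .
\]
This is again a differential operator of order at most $2p$ in $(f,h)$. By (S1)
it is smooth from $H^r$ to $H^k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} M.~Bauer, M.~Bruveris and P.~W. Michor.
Overview of the geometries of shape spaces and diffeomorphism groups.
\emph{J. Math. Imaging Vision} 50 (2014), 60--97.

\bibitem{BHM11} M.~Bauer, P.~Harms and P.~W. Michor.
Sobolev metrics on shape space of surfaces.
\emph{J. Geom. Mech.} 3 (2011), 389--438.

\bibitem{BHM20} M.~Bauer, P.~Harms and P.~W. Michor.
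Fractional Sobolev metrics on spaces of immersions.
\emph{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1909.08657.

\bibitem{Br} M.~Bruveris.
Regularity of maps between Sobolev spaces.
\emph{Ann. Global Anal. Geom.} 52 (2017), 11--24.

\bibitem{CT} N.~Charon and A.~Trouv\'e.
The varifold representation of nonoriented shapes for diffeomorphic
registration. \emph{SIAM J. Imaging Sci.} 6 (2013), 2547--2580.

\bibitem{EM} D.~G. Ebin and J.~Marsden.
Groups of diffeomorphisms and the motion of an incompressible fluid.
\emph{Ann. of Math.} 92 (1970), 102--163.

\bibitem{H} P.~Harms.
\emph{Sobolev metrics on shape space of surfaces}.
PhD thesis, University of Vienna, 2010. arXiv:1211.3515.

\bibitem{HBK} E.~Hartman, M.~Bauer and E.~Klassen.
Square root normal fields for Lipschitz surfaces and the Wasserstein Fisher Rao
metric. arXiv:2301.00284.

\bibitem{IKT} H.~Inci, T.~Kappeler and P.~Topalov.
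On the regularity of the composition of diffeomorphisms.
\emph{Mem. Amer. Math. Soc.} 226 (2013), no.~1062.

\bibitem{MM05} P.~W. Michor and D.~Mumford.
Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms.
\emph{Doc. Math.} 10 (2005), 217--245.

\bibitem{MM06} P.~W. Michor and D.~Mumford.
Riemannian geometries on spaces of plane curves.
\emph{J. Eur. Math. Soc.} 8 (2006), 1--48.

\bibitem{MM07} P.~W. Michor and D.~Mumford.
An overview of the Riemannian metrics on spaces of curves using the Hamiltonian
approach. \emph{Appl. Comput. Harmon. Anal.} 23 (2007), 74--113.

\bibitem{Mu} O.~M\"uller.
Applying the index theorem to non-smooth operators.
\emph{J. Geom. Phys.} 116 (2017), 140--145.

\bibitem{Pa} R.~S. Palais.
\emph{Foundations of global non-linear analysis}.
Benjamin, New York, 1968.
\end{thebibliography}
\end{document}
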